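\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{hypA}{Hypothesis A}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\res}{res}

\title{Special values of automorphic $L$-functions for $GL_n\times GL_{n'}$\\ over CM fields: a short proof of Lin's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

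\begin{document}
\maketitle

\section*{Résumé}
Jie Lin a exprimé des valeurs critiques de fonctions $L$ de $GL_n\times GL_{n'}$ sur un corps CM à l'aide des périodes arithmétiques automorphes, à partir du cas de $GL_n\times GL_1$. Nous en donnons une preuve courte, par comparaison avec une somme de caractères de Hecke.

\section*{Abstract}
Starting from the case of $GL_n\times GL_1$, Jie Lin expressed critical values of $L$-functions for $GL_n\times GL_{n'}$ over a CM field through arithmetic automorphic periods. We give a short proof, under weaker regularity conditions. We divide each $L$-value by the one obtained on replacing a cuspidal representation with a sum of Hecke characters of the same infinity type. One relation between these quotients yields the factorization of the periods, the values at $1$, and the values for pairs in good position. No archimedean factor has to be evaluated.

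\section*{Introduction}

Deligne's conjecture \cite{Del79} describes critical $L$-values by periods of motives. On the automorphic side one looks for the same description with periods of automorphic forms. Harris \cite{Har97} found it for $GL_n\times GL_1$ over a quadratic imaginary field. His arithmetic automorphic periods are Petersson norms of rational holomorphic forms on unitary groups. The main theorem of Lin's thesis \cite[Theorems 0.0.2 and 9.1.1]{Lin15} takes the corresponding formula over a CM field as a hypothesis, and deduces a formula for $GL_n\times GL_{n'}$.

Lin first writes the Whittaker period of a cuspidal representation in terms of arithmetic periods. She then factorizes the latter in two stages, proves their functoriality for automorphic induction, uses it to evaluate archimedean factors, and finishes with calculations in seven parity cases. The later treatments known to us keep this route; see \cite{HL17,GL21,GS20} and, for the factorization, \cite{Lin26}.

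Our proof compares representations with the same archimedean component. This point of view comes from Chen \cite{Che22}, who proved over $\Q$, under parity and regularity conditions, that cross ratios of Rankin--Selberg values are algebraic. Corollary \ref{exchange} below is an analogue over CM fields, proved by his method. We add two observations. Comparison with sums of Hecke characters reduces both the factorization and the value at $1$ to $GL_n\times GL_1$. The value at $1$ then determines the only unknown constant for pairs in good position.

\paragraph{Theorem:}
Let $K\subset\C$ be a quadratic imaginary field, $F^+$ a totally real field of degree $d$, and $F=F^+K$. Let $\Sigma$ be the set of $K$-embeddings of $F$ in $\C$. A cuspidal representation $\Pi$ of $GL_n(\A_F)$ with definable arithmetic automorphic periods has a period $P^{(I)}(\Pi)$ for each $I:\Sigma\to\{0,\dots,n\}$. We keep the standing assumption of \cite{Lin15}, which is the formula for $GL_n\times GL_1$. It is recalled as Hypothesis A in Section \ref{periods}. The remaining notation is explained in Section \ref{notation}.

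\begin{thm}\label{main}
Assume Hypothesis A. Let $\Pi$ and $\Pi'$ be cuspidal representations of $GL_n(\A_F)$ and $GL_{n'}(\A_F)$ with definable arithmetic automorphic periods. If $F\neq K$, suppose that both are $4$-regular. Write their infinity types as $(z^{a_i(\sigma)}\bar z^{-\omega-a_i(\sigma)})_i$ and $(z^{b_k(\sigma)}\bar z^{-\omega'-b_k(\sigma)})_k$, and put $w=(\omega+\omega')/2$.

\textup{(a)} There are local periods such that $P^{(I)}(\Pi)\sim_{E(\Pi);K}\prod_{\sigma}P^{(I(\sigma))}(\Pi,\sigma)$ for all $I$, and likewise for $\Pi'$.

\textup{(b)} Let $m$ be critical for $\Pi\times\Pi'$. For every choice of local periods, the relation
\begin{multline}\label{formula}
L(m,\Pi\times\Pi')\sim_{E(\Pi)E(\Pi');K}\\
(2\pi i)^{mnn'd}\prod_{\sigma\in\Sigma}\Big(\prod_{j=0}^{n}P^{(j)}(\Pi,\sigma)^{sp(j,\Pi;\Pi',\sigma)}\prod_{k=0}^{n'}P^{(k)}(\Pi',\sigma)^{sp(k,\Pi';\Pi,\sigma)}\Big)
\end{multline}
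holds in each of the following cases:
\begin{enumerate}
\item $n'=1$ and $m\geq w+\frac12$.
\item $n>n'$, the pair is in good position, and $m\geq w+\frac12$. At the central point $m=w+\frac12$ we assume the non-vanishing condition \textup{(NV)} of Section \ref{good}.
\item $m=w+1$, and $|a_i(\sigma)+b_k(\sigma)+w|\geq2$ for all $i,k,\sigma$.
\end{enumerate}
\end{thm}

This contains all the cases of Lin's theorem, and applies in particular to her normalization of the local periods. Her statement asks for $6$-regularity when $F\neq K$, and for the bound $3$ in case 3. In cases 2 and 3 it also asks for conjugate self-duality, up to a twist fixed by the parity of $n-n'$.

\paragraph{Idea of the proof:}
Besides Hypothesis A and Blasius's theorem, there are two ingredients, both also used by Lin. One is the rationality theorem for $GL_{N+1}\times GL_N$ of Grobner--Harris and Grobner, which we quote. The other is a weak form of Mahnkopf's formula for the Whittaker period of an isobaric sum, which we prove.

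Normalize all representations to be unitary. Let $X$ be a sum of Hecke characters with the infinity type of $\pi$, and put $R(s,\rho)=L(s,\pi\times\rho)/L(s,X\times\rho)$. The two ingredients give a constant $C$ such that
\[
R(s,\Theta)\sim C\cdot R(1,\rho^\vee)
\]
when $\Theta$ is cuspidal and the infinity types of $\Theta^\vee$ and $\pi\boxplus\rho$ interlace.

\medskip\noindent\textbf{Step 1:} The left side does not involve $\rho$, so $R(1,\rho^\vee)$ depends only on $\rho_\infty$. Applied to two sums of characters, this gives the factorization.

\smallskip\noindent\textbf{Step 2:} Replacing an arbitrary $\rho$ by a sum of characters gives the value at $1$.

\smallskip\noindent\textbf{Step 3:} For empty $\rho$ the relation reads $C\sim R(1,\Theta)$, and Step 2 computes this value. With $C$ known, the relation is the formula for pairs in good position.

\medskip
Two boundary cases need a supplement. Step 3 uses $4$-regularity, whereas Lin allows $3$-regular representations when $F=K$. There we find $C$ by a comparison with an automorphic induction, adapted from \cite{Lin15}. Also, a large critical point need not remain critical after characters are added to $\Pi'$, as the argument of \cite[Chapter 10]{Lin15} requires. We reach such points by Raghuram's theorem on successive critical values.

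\paragraph{Plan for the text:}
Section \ref{notation} fixes notation. Section \ref{whittaker} contains the two ingredients, and Section \ref{periods} recalls the periods. Step 1 is carried out in Section \ref{factorization}, and Steps 2 and 3 in Section \ref{values}. Section \ref{three} treats $3$-regular representations over $K$.

\section{Notation}\label{notation}

\subsection{Basic notation}

Periods and $L$-values are families $a=(a_\tau)$ of complex numbers indexed by $\tau\in\Aut(\C/K)$. A single number stands for a constant family. If $b$ is nowhere zero, $a\sim b$ means that $a_\tau=\tau(\alpha)b_\tau$ for some $\alpha\in\C$ and all $\tau$. The classes of nowhere zero families form a group, and the class of $a$ is determined by the numbers
\[
\partial_\tau a=\tau(a_1)/a_\tau .
\]
If $a_\tau$ and $b_\tau$ depend only on the restriction of $\tau$ to a number field $E\supset K$, then $\alpha$ is fixed by $\Aut(\C/E)$ and so lies in $E$. This is the relation $a\sim_{E;K}b$. The families attached to $\Pi$ depend only on the restriction of $\tau$ to its field of definition $E(\Pi)$. We therefore need not keep track of coefficient fields.

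\begin{df}
A \textbf{regular representation} of rank $n$ is a representation $\pi$ of $GL_n(\A_F)$ which is an isobaric sum of unitary cuspidal representations, and whose component at each $\sigma\in\Sigma$ is induced from characters $(z/\bar z)^{x_i(\sigma)}$ with
\[
x_1(\sigma)>\dots>x_n(\sigma).
\]
These \textbf{exponents} must be all in $\Z$ or all in $\Z+\frac12$. We call $\pi$ \textbf{$k$-regular} if consecutive exponents differ by at least $k$. A \textbf{character} is a regular representation of rank one. We write $\pi\approx\pi_0$ if $\pi$ and $\pi_0$ have the same exponents.
\end{df}

The twist $\pi|\cdot|^t$ is cohomological for $t$ in one coset of $\Z$ in $\frac12\Z$. Following \cite{Clo90}, put ${}^\tau\pi={}^\tau(\pi|\cdot|^t)|\cdot|^{-t}$. This operation permutes the exponents through the action of $\tau$ on $\Sigma$. It commutes with isobaric sums, duals, twists by characters and automorphic induction. We write $L(s,\pi\times\rho)$ for the family of finite $L$-values $L(s,{}^\tau\pi\times{}^\tau\rho)$.

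In Theorem \ref{main}, the representation $\Pi|\cdot|^{\omega/2}$ is regular with exponents $a_i(\sigma)+\omega/2$. After normalizing both factors in this way, the point $m$ becomes $s=m-w$.

\begin{lem}\label{exist}
Every system of exponents of rank $n$ belongs to a sum of characters. It also belongs to a conjugate self-dual cuspidal representation. The latter can be induced from a conjugate self-dual character of $\FF=FF_0$, for any totally real cyclic extension $F_0/\Q$ of degree $n$ linearly disjoint from $F$.
\end{lem}

\begin{proof}
Let $\FF$ be any CM field, with real subfield $\FF^+$. Prescribe a character on $\FF_\infty^\times$ by its exponents. On the idele classes of $\FF^+$, prescribe the trivial character if the exponents are integers, and the quadratic character of $\FF/\FF^+$ otherwise. The two prescriptions agree on the intersection. They define a character of a closed subgroup of the idele class group of $\FF$, and any unitary extension $\theta$ satisfies $\theta\theta^c=1$.

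Taking $\FF=F$ gives the first assertion. For the second, assign the $n$ exponents at $\sigma$ to the $n$ embeddings of $FF_0$ above $\sigma$. They are distinct, so the Galois conjugates of $\theta$ are distinct and its automorphic induction is cuspidal \cite{AC89,Hen12}.
\end{proof}

\subsection{Split indices, good position and critical points}

Let $\pi$ and $\rho$ be regular, with $\pi$ of rank $n$. Suppose that $x+y\neq0$ whenever $x$ and $y$ are exponents of $\pi$ and $\rho$ at the same place.

\begin{df}
The exponents of $\pi$ at $\sigma$ cut the real line into $n+1$ intervals, numbered $0,\dots,n$ from left to right. The \textbf{split index} $sp(j,\pi;\rho,\sigma)$ is the number of exponents of $\rho^\vee$ at $\sigma$ in the $j$-th interval. For a character $\chi$, we let $I(\pi,\chi)(\sigma)$ be the number of the interval containing the exponent of $\chi^{-1}$.

A pair $(\Theta,\pi)$ is \textbf{in good position} if, at every $\sigma$, the exponents of $\pi$ lie in distinct bounded intervals cut out by the exponents of $\Theta^\vee$. The same terms are used for twists by powers of $|\cdot|$.
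\end{df}

A point $s\geq\frac12$ is critical for $\pi\times\rho$ exactly when all the numbers $|x+y|$ lie in $s+\Z_{\geq0}$. At a critical point $s\geq1$, the value $L(s,\pi\times\rho)$ is finite and non-zero \cite{JS81,Sha10}. Removing finitely many Euler factors does not change its class \cite[Proposition 3.17]{Rag10}.

\section{Rational structures and Whittaker periods}\label{whittaker}

\subsection{Special values for $GL_{N+1}\times GL_N$, after Grobner--Harris and Grobner}

We recall the construction of Whittaker periods from \cite{Gro18,LLS24}. Let $\Pi$ be a cohomological twist of a regular representation $\pi$ of rank $n$, with coefficient module $V$. Realize $\Pi$ by Eisenstein series built from its cuspidal summands. The Fourier coefficient along a fixed additive character $\psi$ identifies it with its Whittaker model $\W(\Pi)$.

The $(\mathfrak{g},U(n)^d)$-cohomology of $\W(\Pi_\infty)\otimes V$ begins in degree $b_n=dn(n-1)/2$, where it is a line. We fix a generator once for each archimedean representation. This gives an injection
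\[
\iota_\Pi:\W(\Pi_f)\longrightarrow H^{b_n}(S_n,V),\qquad S_n=GL_n(F)\backslash GL_n(\A_F)/U(n)^d .
\]
An automorphism $\tau$ acts on cohomology through the coefficients. It acts on Whittaker functions by ${}^\tau W(g)=\tau(W(h_ng))$. Here $h_n=\mathrm{diag}(\zeta^{1-n},\dots,\zeta^{-1},1)$, and $\zeta\in\widehat\Z^\times$ is the value of the cyclotomic character at $\tau$. The \textbf{Whittaker period} is a nowhere zero family $p(\pi)$ characterized by
\begin{equation}\label{defp}
\tau\circ\iota_\Pi=\partial_\tau p(\pi)\cdot\iota_{{}^\tau\Pi}\circ\tau .
\end{equation}
Multiplication by $|\det|$ commutes with both actions. So we may choose the generators such that $p(\pi)$ is independent of the twist $\Pi$. Dividing $S_n$ by the centre, as some authors do, gives the same periods.

Let $\omega_\pi$ be the central character of $\pi$, and $\G(\omega_\pi)$ the Gauss sum of an algebraic twist of it by a power of $|\cdot|$. The class of a Gauss sum is multiplicative in the character, and depends only on its restriction to $\widehat\Z^\times$.

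\begin{thm}[{\cite[Theorem 1.9]{Gro18}, \cite[Theorem 1.2]{LLS24}}]\label{B}
Let $\Theta$ and $\pi$ be regular of ranks $N+1$ and $N$, with $\Theta$ cuspidal and $(\Theta,\pi)$ in good position. If $s\geq\frac12$ is critical, then
\[
L(s,\Theta\times\pi)\sim a(s,\Theta_\infty,\pi_\infty)\,\G(\omega_\pi)\,p(\Theta)\,p(\pi),
\]
where the nowhere zero family $a$ depends only on the arguments shown.
\end{thm}

Over $K$ this goes back to \cite{GH16}. The non-vanishing of $a$ is due to Sun \cite{Sun17}.

\subsection{Changing one summand of an isobaric sum}

The next lemma is a weak form of formulas in \cite{Mah05,Lin15,GL21,Che22}, and the proof follows Mahnkopf's method. We allow $\pi$ to be non-cuspidal, and we do not identify the constant.

\begin{lem}\label{C}
Let $\pi\boxplus\rho$ be regular. The class of
\[
\frac{p(\pi\boxplus\rho)}{p(\pi)\,L(1,\pi\times\rho^\vee)}
\]
depends only on $\pi_\infty$ and $\rho$.
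\end{lem}

\begin{proof}
Let $n$ and $r$ be the ranks of $\pi$ and $\rho$. Put $N=n+r$, and let $\mathbf P=\mathbf{MU}$ be the standard parabolic subgroup of type $(n,r)$. A cohomological twist $\Xi=(\pi\boxplus\rho)|\cdot|^t$ is the unnormalized induction of the cohomological representations
\[
\Pi_1=\pi|\cdot|^{t+r/2},\qquad \Pi_2=\rho|\cdot|^{t-n/2}.
\]
By induction in stages, $\Xi$ consists of the Eisenstein series $E(f)$ attached to sections $f$ of this induced representation. They are holomorphic at the point in question, which lies on the unitary axis up to the twist by $|\cdot|^t$. We compute the Whittaker function and the constant term of $E(f)$, and then apply $\tau$.

\medskip\noindent\emph{The Whittaker function.}
Taking Whittaker coefficients on $\mathbf M$ turns $f$ into a scalar function. We take it to be a pure tensor $\phi_\infty\otimes\phi$, with finite part $\phi=\bigotimes\phi_v$ and $\phi(1)\neq0$. Let $\mathbf U'$ be the standard unipotent radical of type $(r,n)$, and consider the Jacquet integrals
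\[
J_v\phi_v(g)=\int_{\mathbf U'(F_v)}\phi_v(w_0ug)\,\psi^{-1}(u)\,du,\qquad w_0=\begin{pmatrix}0&1_n\\1_r&0\end{pmatrix}.
\]
At finite places we give the integral points volume $1$. The integral stabilizes on large compact open subgroups, so it is a finite sum with rational weights \cite{CS80}. At infinity, its continuation $J_\infty$ is an isomorphism onto $\W(\Xi_\infty)$ \cite[Theorem 15.4.1]{Wal92}.

Let $S$ be a finite set of finite places outside which all data are unramified and $\phi_v(1)=1$. Let $J\phi$ be the product of the $J_v\phi_v$ for $v\in S$ and of the normalized spherical Whittaker functions at the other finite places. Unfolding and the Casselman--Shalika formula \cite[Section 7.1]{Sha10} show that the Whittaker function of $E(f)$ is
\begin{equation}\label{shahidi}
L^S(1,\pi\times\rho^\vee)^{-1}\,J_\infty\phi_\infty\otimes J\phi .
\end{equation}
Cuspidality is not needed here, since only the open Bruhat cell supports the generic character.

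Put ${}^\tau\phi(g)=\tau(\phi(\mathrm{diag}(h_n,h_r)g))$. On $\mathbf M$ this is the action on Whittaker functions defined above. We have $w_0h_Nw_0^{-1}=\mathrm{diag}(h_n,\zeta^{-n}h_r)$ and $\tau(\psi(h_Nuh_N^{-1}))=\psi(u)$. The substitution $u\mapsto h_Nuh_N^{-1}$ therefore gives
\begin{equation}\label{jacquet}
{}^\tau(J\phi)=\tau(\omega_\rho(\zeta))^{-n}\,J({}^\tau\phi).
\end{equation}

\noindent\emph{The constant term.}
Let $V$ and $V_{\mathbf M}$ be the coefficient modules of $\Xi$ and $\Pi_1\otimes\Pi_2$. By \cite[Theorem III.3.3]{BW00}, $V_{\mathbf M}$ occurs exactly once in the Lie algebra cohomology $H^*(\mathfrak u,V)$, and restriction of sections to $\mathbf M$ identifies the lowest archimedean cohomology of $\Xi$ with that of $\Pi_1\otimes\Pi_2$. Transport our generator of the first line through $J_\infty$. It maps to $\kappa$ times the product of the generators for $\Pi_1$ and $\Pi_2$, where $\kappa\neq0$ depends only on $\pi_\infty$ and $\rho_\infty$.

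Restriction to the Borel--Serre face of $\mathbf P$, followed by projection to $V_{\mathbf M}$, defines a map
\[
\res:H^{b_N}(S_N,V)\longrightarrow H^{b_n+b_r}(S_n\times S_r,V_{\mathbf M}).
\]
It is defined on rational coefficients, and on automorphic classes it is induced by the constant term along $\mathbf P$; see \cite[Section 1]{Sch83} and \cite[Chapter 4]{HR20}. Thus $\tau\circ\res=\varepsilon_\tau\res\circ\,\tau$. The scalar $\varepsilon_\tau$ accounts for the identifications of coefficient modules, and depends only on $\tau$, $\pi_\infty$ and $\rho_\infty$.

The constant term of $E(f)$ is a sum over the ways of distributing the cuspidal summands of $\pi\boxplus\rho$ between the two blocks of $\mathbf M$ \cite[II.1.7]{MW95}. The original distribution contributes $f$. Since the exponents are distinct, every other term has a different infinitesimal character on $\mathbf M$, and so does not contribute to cohomology with coefficients in $V_{\mathbf M}$. With \eqref{shahidi} we obtain
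\begin{equation}\label{boundary}
\res\,\iota_\Xi(J\phi)=\kappa\,L^S(1,\pi\times\rho^\vee)\,(\iota_{\Pi_1}\otimes\iota_{\Pi_2})(\phi|_{\mathbf M})\neq0 .
\end{equation}

\noindent\emph{Conclusion.}
Apply $\tau$ to \eqref{boundary}, using \eqref{defp} and \eqref{jacquet}, and compare with \eqref{boundary} for the conjugate data. This gives
\[
\partial_\tau\left(\frac{p(\pi\boxplus\rho)}{p(\pi)L^S(1,\pi\times\rho^\vee)}\right)
=\varepsilon_\tau^{-1}\,\tau(\omega_\rho(\zeta))^{n}\,\partial_\tau\big(\kappa\,p(\rho)\big).
\]
The right side depends on $\pi$ only through $\pi_\infty$.
\end{proof}

\section{CM periods and arithmetic automorphic periods}\label{periods}

\subsection{CM periods}

Let $\theta$ be a character of a CM field $\FF\supset K$, and $\lambda$ a $K$-embedding of $\FF$ in $\C$. Choose $t$ such that $\eta=\theta|\cdot|^t$ is algebraic, and put $\check\eta=\eta^{-1,c}$. Having fixed a square root of $2\pi i$, we normalize the CM periods of \cite[Section 1]{Har93} by
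\[
p_1(\theta,\lambda)=(2\pi i)^{-t}p(\check\eta,\lambda),\qquad p_0(\theta,\lambda)=(2\pi i)^{-t}p(\check\eta,\bar\lambda).
\]
Their classes are independent of $t$, multiplicative in $\theta$, and unchanged when $\theta$ is composed with the norm from a larger CM field. Moreover $p_0(\theta,\lambda)\sim p_1(\theta^c,\lambda)$. For critical $s$, Blasius's theorem \cite{Bla86}, \cite[Proposition 1.8.1]{Har93} reads
\begin{equation}\label{blasius}
L(s,\theta)\sim\prod_\lambda(2\pi i)^s\,p_{\epsilon(\lambda)}(\theta,\lambda),
\end{equation}
where $\epsilon(\lambda)$ is $1$ if the exponent at $\lambda$ is negative, and $0$ if it is positive.

\begin{rem}
We follow the convention of \cite[Theorem 4.1.1]{Lin15}, which suppresses in \eqref{blasius} the square root of the discriminant $D$ of the real subfield. For $\FF=F$ this makes no difference if $F=K$, or if one uses $\Aut(\C/F^{\mathrm{Gal}})$ throughout, as in \cite{GL21,Lin26}. If $D^{1/2}$ is kept, with $D^{n/2}$ in \eqref{A} below, the same proof gives \eqref{formula} with the factor $D^{nn'/2}$. Periods over larger fields $\FF$ occur only in Section \ref{three}, and only for $\tau$ fixing $\FF$.
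\end{rem}

\subsection{Special values for $GL_n\times GL_1$}

Let $\Pi$ be cuspidal, cohomological, $3$-regular and conjugate self-dual, and suppose that it descends to unitary groups of all signatures. For a suitable algebraic Hecke character $\xi$ of $K$, the representation $\Pi^\vee\otimes\xi$ descends to the similitude group of signature $I$. The multiplicity space of the descent in holomorphic forms is a line with a de Rham rational structure. The period $P^{(I)}(\Pi)$ is the Petersson norm of a rational generator, multiplied by a power of $2\pi i$ which is inverted when $\xi$ is inverted.

The twists of such a $\Pi$ by algebraic Hecke characters $\eta$ are the representations with \textbf{definable arithmetic automorphic periods}. One sets
\[
P^{(I)}(\Pi\otimes\eta)=P^{(I)}(\Pi)\prod_\sigma p(\check\eta,\sigma)^{I(\sigma)}p(\check\eta,\bar\sigma)^{n-I(\sigma)}.
\]
We say that a regular $\pi$ \textbf{has periods} if some $\pi|\cdot|^t$ is of this kind, and we put $P^{(I)}(\pi)=(2\pi i)^{-tnd}P^{(I)}(\pi|\cdot|^t)$. The assumption made throughout \cite{Lin15} is Conjecture 5.1.1 there. In the form in which it is used, it says the following; see also \cite{Har97,Gue16}.

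\begin{hypA}
Let $\pi$ of rank $n$ have periods, let $\chi$ be a character, and let $s\geq\frac12$ be critical for $\pi\times\chi$. With $I=I(\pi,\chi)$,
\begin{equation}\label{A}
L(s,\pi\times\chi)\sim(2\pi i)^{snd}\,P^{(I)}(\pi)\prod_\sigma p_1(\chi,\sigma)^{I(\sigma)}p_0(\chi,\sigma)^{n-I(\sigma)}.\tag{A}
\end{equation}
\end{hypA}

Let $X$ be a regular sum of $n$ characters. Define $P^{(j)}(X,\sigma)$ as the product of $p_1(\cdot,\sigma)$ over the $j$ characters with the smallest exponents at $\sigma$, and of $p_0(\cdot,\sigma)$ over the others. By \eqref{blasius} and multiplicativity, $X$ also satisfies \eqref{A}, with
\begin{equation}\label{PX}
P^{(I)}(X)=\prod_\sigma P^{(I(\sigma))}(X,\sigma).
\end{equation}

\section{Factorization of arithmetic automorphic periods}\label{factorization}

\subsection{Comparison with a sum of Hecke characters}

From now on, $\pi$ is a representation of rank $n$ which has periods, and $X\approx\pi$ is any sum of characters. We put
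\[
R(s,\rho)=\frac{L(s,\pi\times\rho)}{L(s,X\times\rho)},\qquad
Q(I)=\frac{P^{(I)}(\pi)}{P^{(I)}(X)},\qquad
C=\frac{\G(\omega_\pi)\,p(\pi)}{\G(\omega_X)\,p(X)}.
\]
The quotient $R$ is multiplicative in $\rho$, and equals $1$ for empty $\rho$. If $\chi$ is a character and $1$ is critical for $\pi\times\chi$, then \eqref{A} for $\pi$ and for $X$ gives
\begin{equation}\label{RQ}
R(1,\chi)\sim Q(I(\pi,\chi)).
\end{equation}

\begin{prop}\label{key}
Let $\pi\boxplus\rho$ be regular of rank $N$, where $\rho$ may be empty. Let $\Theta$ be regular cuspidal of rank $N+1$, with $(\Theta,\pi\boxplus\rho)$ in good position. Suppose that $s\geq\frac12$ is critical for this pair and that $L(s,\Theta\times(X\boxplus\rho))\neq0$. Then
\[
R(s,\Theta)\sim C\cdot R(1,\rho^\vee).
\]
\end{prop}

\begin{proof}
By Theorem \ref{B}, no conjugate of $L(s,\Theta\times(X\boxplus\rho))$ vanishes. Divide the relation of that theorem for $\pi\boxplus\rho$ by the one for $X\boxplus\rho$, and apply Lemma \ref{C}:
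\[
R(s,\Theta)\sim\frac{\G(\omega_\pi)\,p(\pi\boxplus\rho)}{\G(\omega_X)\,p(X\boxplus\rho)}\sim C\cdot R(1,\rho^\vee).\qedhere
\]
\end{proof}

\begin{cor}\label{exchange}
If $\pi\boxplus\rho$ is $2$-regular and $\rho_0\approx\rho$, then $R(1,\rho^\vee)\sim R(1,\rho_0^\vee)$.
\end{cor}

\begin{proof}
Let $e_1>\dots>e_N$ be the exponents of $\pi\boxplus\rho$ at $\sigma$. By Lemma \ref{exist} there is a cuspidal $\Theta$ such that $\Theta^\vee$ has the exponents $e_1+1,e_1-1,e_2-1,\dots,e_N-1$ at each $\sigma$. The pair $(\Theta,\pi\boxplus\rho)$ is in good position and $1$ is critical for it, so the non-vanishing is automatic. By Proposition \ref{key}, both sides are equivalent to $C^{-1}R(1,\Theta)$.
\end{proof}

\subsection{The local periods}

\begin{prop}\label{local}
If $\pi$ is $4$-regular or $F=K$, there are local periods such that $P^{(I)}(\pi)\sim\prod_\sigma P^{(I(\sigma))}(\pi,\sigma)$ for all $I$.
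\end{prop}

\begin{proof}
For $F=K$ there is nothing to prove. Otherwise, fix $I$, and let $I_\sigma$ agree with $I$ at $\sigma$ and vanish elsewhere. At each $\sigma$ choose $d$ numbers congruent modulo $\Z$ to the exponents of $\pi$: a marked one in the interval numbered $I(\sigma)$, and $d-1$ others in the interval numbered $0$. We can keep them at distance at least $2$ from each other and from the exponents of $\pi$, because $\pi$ is $4$-regular and the interval $0$ is unbounded.

As in \cite[Chapter 7]{Lin15}, we distribute these numbers among characters in two ways. In the first, one of $d$ characters receives all the marked numbers. In the second, the $d$ characters are indexed by $\Sigma$, and the marked number at $\sigma$ goes to the character with index $\sigma$. The two sums have the same exponents. Corollary \ref{exchange} and \eqref{RQ} give
\[
Q(I)\,Q(0)^{d-1}\sim\prod_\sigma Q(I_\sigma).
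\]
By \eqref{PX}, the periods of $X$ satisfy this relation. Hence so do those of $\pi$. We may thus take $P^{(I(\sigma))}(\pi,\sigma)=P^{(I_\sigma)}(\pi)/P^{(0)}(\pi)$, omitting the denominator at one fixed place.
\end{proof}

This proves part (a) of Theorem \ref{main}.

\section{Special values for automorphic pairs}\label{values}

\subsection{Settings}

Assume that $\pi$ is $4$-regular or that $F=K$, and fix any local periods for $\pi$. Put
\[
Q_j(\sigma)=\frac{P^{(j)}(\pi,\sigma)}{P^{(j)}(X,\sigma)},\qquad
Q[\rho]=\prod_\sigma\prod_{j=0}^nQ_j(\sigma)^{sp(j,\pi;\rho,\sigma)}.
\]
The family $Q[\rho]$ depends only on the exponents of $\rho$. If $Y$ is a sum of characters and $1$ is critical for $\pi\times Y$, then \eqref{RQ} gives
\begin{equation}\label{RY}
R(1,Y)\sim Q[Y].
\end{equation}

Suppose that $\rho$ of rank $r$ also has local periods. In the unitary normalization, \eqref{formula} is the assertion $L(s,\pi\times\rho)\sim\Omega(s,\pi,\rho)$, where
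\[
\Omega(s,\pi,\rho)=(2\pi i)^{snrd}\prod_\sigma\Big(\prod_{j=0}^nP^{(j)}(\pi,\sigma)^{sp(j,\pi;\rho,\sigma)}\prod_{k=0}^rP^{(k)}(\rho,\sigma)^{sp(k,\rho;\pi,\sigma)}\Big).
\]
The local periods in this expression can be regrouped into $r$ global periods of $\pi$ and $n$ global periods of $\rho$. So its class does not depend on their choice.

\begin{lem}\label{reduction}
For critical $s\geq\frac12$ we have $L(s,X\times\rho)\sim\Omega(s,X,\rho)$. If this value is non-zero and $R(s,\rho)\sim Q[\rho]$, then $L(s,\pi\times\rho)\sim\Omega(s,\pi,\rho)$.
\end{lem}

\begin{proof}
Apply \eqref{A} to $\rho$ and each character $\chi$ of $X$, and multiply. The powers of $2\pi i$ and the periods of $\rho$ are those in $\Omega(s,X,\rho)$. There remains one CM period for each $\chi$, each $\sigma$, and each exponent $y$ of $\rho$ at $\sigma$. For fixed $\sigma$ and $y$, their product is $P^{(j)}(X,\sigma)$, where $-y$ lies in the $j$-th interval. This proves the first assertion. The second follows from $\Omega(s,\pi,\rho)=Q[\rho]\,\Omega(s,X,\rho)$.
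\end{proof}

\subsection{Special values at $1$}

\begin{prop}\label{edge}
If $\pi\boxplus\rho^\vee$ is $2$-regular, then $R(1,\rho)\sim Q[\rho]$. Here $\rho$ need not have periods.
\end{prop}

\begin{proof}
Take a sum of characters $Y\approx\rho$. Corollary \ref{exchange} and \eqref{RY} give $R(1,\rho)\sim R(1,Y)\sim Q[Y]=Q[\rho]$.
\end{proof}

\subsection{Pairs in good position}\label{good}

\begin{lem}\label{constant}
We have $C\sim\prod_\sigma\prod_{j=0}^nQ_j(\sigma)$.
\end{lem}

\begin{proof}
Suppose that $\pi$ is $4$-regular; the remaining case is treated in Section \ref{three}. Take a cuspidal $\Theta$ such that $\Theta^\vee$ has the exponents $x_1+2,x_1-2,x_2-2,\dots,x_n-2$ at each place. Proposition \ref{key} with empty $\rho$ gives $C\sim R(1,\Theta)$. Since $\pi\boxplus\Theta^\vee$ is $2$-regular, Proposition \ref{edge} gives $R(1,\Theta)\sim Q[\Theta]$. All the split indices in $Q[\Theta]$ are equal to $1$.
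\end{proof}

\begin{prop}\label{position}
Let $\Theta$ be regular cuspidal of rank $N+1$. Let $Y$ be a sum of characters, possibly empty, such that $\pi\boxplus Y$ is regular of rank $N$ and $(\Theta,\pi\boxplus Y)$ is in good position. If $s\geq\frac12$ is critical for this pair and $L(s,\Theta\times(X\boxplus Y))\neq0$, then $R(s,\Theta)\sim Q[\Theta]$.
\end{prop}

\begin{proof}
Proposition \ref{key} and \eqref{RY} give $R(s,\Theta)\sim C\cdot Q[Y^\vee]$. The exponents of $\Theta^\vee$ and of $\pi\boxplus Y$ alternate. So each interval cut out by $\pi$ contains one more exponent of $\Theta^\vee$ than of $Y$, that is,
\[
sp(j,\pi;\Theta,\sigma)=1+sp(j,\pi;Y^\vee,\sigma).
\]
By Lemma \ref{constant}, this gives $C\cdot Q[Y^\vee]\sim Q[\Theta]$.
\end{proof}

In case 2 of Theorem \ref{main} we take for $\Theta$ and $\pi$ the unitary normalizations of $\Pi$ and $\Pi'$. The condition at the central point is:

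\begin{quote}
\textbf{(NV)} The sums of characters $X$ and $Y$ in Proposition \ref{position} can be chosen with $L(\frac12,\Theta\times(X\boxplus Y))\neq0$.
\end{quote}

Lin specifies her non-vanishing condition only in the course of her proof. It includes this non-vanishing of central twists by auxiliary characters \cite[Section 7.2 and Remark 10.3.1]{Lin15}. Her further assumption on induced representations \cite[Section 9.3]{Lin15} is not needed here.

\subsection{Final conclusion}

\begin{proof}[Proof of Theorem \ref{main}\textup{(b)}]
Put $s=m-w$. Case 1 is the first assertion of Lemma \ref{reduction}, with $X$ a single character.

In case 3, let $\pi$ and $\rho$ be the unitary normalizations of $\Pi$ and $\Pi'$. Both are $3$-regular and $1$ is critical, so the assumption on the infinity types makes $\pi\boxplus\rho^\vee$ a $2$-regular representation. Apply Proposition \ref{edge} and Lemma \ref{reduction}.

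In case 2, Proposition \ref{position} and Lemma \ref{reduction} give the result as soon as $Y$ exists. For $s=\frac12$ it is supplied by (NV). Let $s\geq1$, so that non-vanishing is automatic. Consider the bounded intervals cut out by $\Theta^\vee$ which contain no exponent of $\pi$. If they all have length at least $2s$, place an exponent of $Y$ in each, at distance $s$ from its left end. Then $\pi\boxplus Y$ is regular and $s$ is critical for $\Theta\times(\pi\boxplus Y)$. Since $\Theta$ is $3$-regular, this always works for $s=1$ and $s=\frac32$.

For the remaining points we use the theorem of Raghuram \cite[Introduction]{Rag25}. Over a CM field with discriminant $\delta_F$, it states that if $m$ and $m+1$ are critical and the second value is non-zero, then the completed $L$-function satisfies
\[
\Lambda(m,\Pi\times\Pi')\sim|\delta_F|^{nn'/2}\Lambda(m+1,\Pi\times\Pi').
\]
Since $F=F^+K$, we have $|\delta_F|^{1/2}\in i^dK^\times$. Removing the $nn'd$ gamma factors, we get
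\[
L(m+1,\Pi\times\Pi')\sim(2\pi i)^{nn'd}L(m,\Pi\times\Pi')\qquad(m\geq w+1).
\]
The right side of \eqref{formula} changes in the same way. So the cases $s=1$ and $s=\frac32$ imply all larger critical points.
\end{proof}

\section{Quadratic imaginary fields: the $3$-regular case}\label{three}

It remains to prove Lemma \ref{constant} when $F=K$ and $\pi$ is only $3$-regular. Then $n\geq2$, and we drop $\sigma$ from the notation. The use of automorphic induction is taken from \cite[Section 9.3]{Lin15}, and the argument for Lemma \ref{definite} from \cite[Section 4.6]{Lin15}.

Choose a sum of characters $Z=\chi_0\boxplus\dots\boxplus\chi_n$ such that $I(\pi,\chi_j)=j$ and $1$ is critical for $\pi\times Z$. For any cuspidal $\Theta\approx Z$ we have $C\sim R(1,\Theta)$ by Proposition \ref{key}, while $\prod_jQ_j\sim R(1,Z)$ by \eqref{RY}. We must therefore show that
\[
q=R(1,\Theta)/R(1,Z)\sim1,
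\]
and the class of $q$ does not depend on $\Theta$. We may twist $\pi$ and $X$ by a character, and $\Theta$ and $Z$ by its inverse. So we assume that $\pi$ itself is cohomological and conjugate self-dual, and descends to the unitary groups.

\begin{lem}\label{definite}
We have $P^{(0)}(\pi)P^{(n)}(\pi)\sim1$.
\end{lem}

\begin{proof}
For the signature $0$ the Shimura variety has dimension zero. Serre duality therefore pairs holomorphic forms rationally with holomorphic forms. In particular it pairs the line attached to the descent of $\pi^\vee\otimes\xi$ with the line attached to its contragredient, which is a descent of $\pi\otimes\xi^{-1}$. Choose rational generators whose pairing is $1$. The two Petersson products are dual Hermitian forms, so the norms of these generators are inverse to each other. So are the normalizing powers of $2\pi i$. Hence $P^{(0)}(\pi)P^{(0)}(\pi^\vee)\sim1$.

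Since $\pi^c=\pi^\vee$, we have $L(1,\pi\times\chi_n)=L(1,\pi^\vee\times\chi_n^c)$. Applying \eqref{A} to both sides gives $P^{(n)}(\pi)\sim P^{(0)}(\pi^\vee)$.
\end{proof}

\begin{proof}[End of the proof of Lemma \ref{constant}]
By Lemma \ref{exist}, take $\pi_1\approx\pi$ and $\Theta\approx Z$ induced from conjugate self-dual characters $\theta$ and $\theta'$ of fields $\FF$ and $\FF'$, cyclic of degrees $n$ and $n+1$ over $K$. For the moment restrict all families to $\Aut(\C/\FF\FF')$. For $\rho\approx\pi$ put
\[
\Delta(\rho)=L(1,\rho\times\Theta)/L(1,\rho\times Z),
\]
so that $q=\Delta(\pi)/\Delta(X)$.

First, $\Delta(X)\sim\Delta(\pi_1)$. Indeed, the four $L$-values involved are products of Hecke $L$-values over $K$, $\FF$, $\FF'$ or $\FF\FF'$. By \eqref{blasius}, each is a product over the pairs $(x,y)$ of exponents of $\pi$ and $Z$. The pair $(x,y)$ contributes $2\pi i$, a CM period of the character carrying $x$, and a CM period of the character carrying $y$. Their subscripts depend only on the sign of $x+y$. The first two factors cancel in $\Delta(\rho)$, and the third is the same for $\rho=X$ and $\rho=\pi_1$.

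Next, $\Delta(\pi_1)\sim\Delta(\pi)$. The central characters of $\pi$ and $\pi_1$ are conjugate self-dual. On $\A_\Q^\times$ each is thus trivial or the quadratic character of $K$, and the infinity type decides which. So their Gauss sums are equivalent. Put $Z'=\chi_1\boxplus\dots\boxplus\chi_{n-1}$. Theorem \ref{B}, in ranks $(n+1,n)$ and $(n,n-1)$, gives
\[
\frac{L(1,\pi\times\Theta)}{L(1,\pi_1\times\Theta)}\sim\frac{p(\pi)}{p(\pi_1)}\sim\frac{L(1,\pi\times Z')}{L(1,\pi_1\times Z')}.
\]
For both $\rho=\pi$ and $\rho=\pi_1$, the two remaining characters contribute
\[
L(1,\rho\times\chi_0)\,L(1,\rho\times\chi_n)\sim(2\pi i)^{2n}\,p_0(\chi_0)^n\,p_1(\chi_n)^n.
\]
For $\pi$ this follows from \eqref{A} and Lemma \ref{definite}. For $\pi_1$ it follows from \eqref{blasius}, because $p_0(\theta,\lambda)p_1(\theta,\lambda)\sim p_1(\theta\theta^c,\lambda)\sim1$.

Thus $q\sim1$ on $\Aut(\C/\FF\FF')$. The same argument applies to every conjugate of the data. Hence the subgroup
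\[
\{\tau\in\Aut(\C/K):\ \tau(q_{\tau'})=q_{\tau\tau'}\text{ for all }\tau'\}
\]
contains $\Aut(\C/\FF\FF')$. This subgroup depends only on the class of $q$. Choosing $\FF\FF'$ in two linearly disjoint ways over $K$, we see that it is all of $\Aut(\C/K)$.
\end{proof}

\end{document}
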